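\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\;|\;{#2} \rangle}
\newcommand{\gpres}[1]{\langle {#1} \rangle}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Nilpotent Group of Hirsch Length Six\\ with a Balanced Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a family of two-generator two-relator groups $G(w)$, indexed by certain positive words $w$ in two letters. Each is an extension of a group $K(w)$ by $\Z$, and we show that factoring out a subgroup of the second centre of $K(w)$ leaves the direct square of a simpler group $P(w)$. It follows that $G(w)$ is nilpotent exactly when $P(w)$ is. For a suitable word we obtain a nilpotent group of Hirsch length six. This settles the problem, left open by work of Hillman, of whether a nilpotent group with a balanced presentation can have Hirsch length greater than four. The group has non-trivial torsion. As a corollary we obtain a closed 3-manifold in $S^4$ for which both complementary regions have nilpotent fundamental group of Hirsch length six.
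\end{abstract}

\section{Introduction}\label{sec:intro}

A finite presentation is \emph{balanced} if it has as many relators as generators. Apart from $\Z$ and $\Z^2$, no nilpotent group can be defined with fewer relators than generators; this is a special case of a theorem of Wilson~\cite{Wilson}. Balanced presentations are therefore the most economical ones that other nilpotent groups can have. There are many finite examples, such as those of Macdonald~\cite{Macdonald}, but infinite examples are scarce. The standard ones include $\Z^3$ and the integral Heisenberg group, both of Hirsch length three. The purpose of this paper is to go beyond the known range of Hirsch lengths.

The known restrictions are of homological type. A group with a balanced presentation has second Betti number at most its first, over every field. For nilpotent groups this confines the first Betti number to small values, as shown by Lubotzky~\cite{Lubotzky} and by Freedman, Hain and Teichner~\cite{FHT}. Hillman~\cite{Hillman1} proved that a torsion-free nilpotent group with a balanced presentation and Hirsch length greater than three has first Betti number two. He showed that there is exactly one such group of Hirsch length four, namely
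\[\pres{t,u}{[u,[t,u]],\ [t,[t,[t,u]]]},\]
and none of Hirsch length five. He also put forward a group of Hirsch length six as a candidate on homological grounds, but no balanced presentation for it is known. In~\cite{Hillman2} he showed that if a nilpotent group with a balanced presentation has an abelian normal subgroup with quotient $\Z^2$, then it is torsion-free and has Hirsch length at most four. Most recently he showed that the two relators of a nilpotent two-generator two-relator group cannot both lie in the fourth term of the lower central series of the free group~\cite[Theorem~4]{Hillman3}.

These papers leave open whether any nilpotent group of Hirsch length greater than four has a balanced presentation. Homology cannot supply such a group, because two relators may define a group whose nilpotent quotients are exactly as intended but which is itself far from nilpotent. Our first result gives an example. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and throughout the paper $u_i$ stands for $t^{-i}ut^i$.

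\begin{maintheorem}\label{thm:A}
The group
\[G=\pres{t,u}{[u_0,u_1]=1,\ \ u_0u_2^6u_4=u_3u_1u_3u_1^2u_3^2u_1}\]
is nilpotent of Hirsch length six. Its abelianization is $\Z^2$ and its torsion subgroup is a non-trivial finite $2$-group.
\end{maintheorem}

In particular, both conclusions of the theorem quoted from~\cite{Hillman2} can fail when the hypothesis on an abelian normal subgroup is dropped.

We obtain Theorem~\ref{thm:A} from an analysis of a family of groups. Call a positive word $w=w(x,y)$ \emph{admissible} if it begins with $y$, ends with $x$, and contains each letter exactly four times. For such a word put
\[G(w)=\pres{t,u}{[u_0,u_1]=1,\ \ u_0u_2^6u_4=w(u_1,u_3)},\]
and let $K(w)$ be the normal closure of $u$ in $G(w)$. The group of Theorem~\ref{thm:A} is $G(w_*)$, where
\[w_*=yxyx^2y^2x.\]
The structure of $K(w)$ is governed by the group
\begin{equation}\label{eq:P}
P(w)=\pres{x_j\ (j\in\Z)}{x_{j-1}x_j^6x_{j+1}=1,\ \ w(x_j,x_{j+1})=1\ \ (j\in\Z)},
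\end{equation}
which is generated by any two consecutive $x_j$. We write $\zeta_2(K)$ for the second term of the upper central series of a group $K$.

\begin{maintheorem}\label{thm:B}
If $w$ is admissible, then $K(w)$ has a normal subgroup $N\leq\zeta_2(K(w))$ such that $K(w)/N\cong P(w)\times P(w)$.
\end{maintheorem}

The second relation of $G(w)$ equates a word in the even-indexed conjugates of $u$ with a word in the odd-indexed ones. Theorem~\ref{thm:B} says that, modulo the second centre, each side is separately trivial. In effect the presentation imposes three relations at the cost of two. This leads to a test for nilpotency.

\begin{maintheorem}\label{thm:C}
Let $w$ be admissible. Then $G(w)$ is nilpotent if and only if $P(w)$ is nilpotent. In that case the torsion subgroup $T$ of $G(w)$ is a non-trivial finite $2$-group and $G(w)/T\cong H_5\rtimes\Z$, where $H_5$ is the five-dimensional integral Heisenberg group. In particular, $G(w)$ then has Hirsch length six.
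\end{maintheorem}

The outcome depends on the order of the letters in $w$. If $w=y^4x^4$, then adding the relations $x_j^2=1$ to~(\ref{eq:P}) gives the infinite dihedral group, so $G(w)$ is not nilpotent. On the other hand, we shall see that $P(w_*)$ is a finite $2$-group.

One reason for interest in balanced presentations of nilpotent groups comes from embeddings of 3-manifolds in the 4-sphere. Lickorish~\cite{Lickorish} proved that if two groups have balanced presentations and isomorphic abelianizations, then they are the fundamental groups of the two complementary regions of a closed connected 3-manifold smoothly embedded in $S^4$. Taking both groups to be the group of Theorem~\ref{thm:A} gives the following.

\begin{maincorollary}\label{cor:D}
There is a closed connected $3$-manifold, smoothly embedded in $S^4$, such that both complementary regions have nilpotent fundamental group of Hirsch length six.
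\end{maincorollary}

Two related questions are not decided here. We do not produce a torsion-free example of Hirsch length greater than four, and we do not determine whether the Hirsch length of a nilpotent group with a balanced presentation is bounded.

Our arguments are elementary and use no machine computation. Two of the techniques have precedents. Baumslag~\cite{Baumslag} used a second relation to propagate a commutator relation $[a,a^t]=1$ to more distant conjugates of $a$. Bogley and Williams~\cite{BW}, in their work on finite two-relator groups, read a single relator as a conjugacy relation in two ways, and they derived commutation from a subgroup presentation consisting of two orbits of relators under a shift.

The paper is arranged as follows. In Section~\ref{sec:kernel} we present $K(w)$ and calculate its first two lower central factors, which account for the Hirsch length and the torsion. In Section~\ref{sec:central} we show that the commutators $[u_{i+3},u_i^{-1}]$ are central in $K(w)$ and deduce Theorem~\ref{thm:B}. Section~\ref{sec:nilpotent} contains the proof of Theorem~\ref{thm:C}. In Section~\ref{sec:example} we show that $P(w_*)$ is a finite $2$-group, which completes the proof of Theorem~\ref{thm:A}.

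\section{The subgroup $K(w)$}\label{sec:kernel}

In this section and the next two, $w$ is a fixed admissible word. We abbreviate $G(w)$, $K(w)$, $P(w)$ to $G$, $K$, $P$, and we put
\[w_i=w(u_{i-1},u_{i+1})\qquad(i\in\Z).\]
The terms of the lower central series of $K$ are denoted $\gamma_r(K)$, with $K'=\gamma_2(K)$.

\begin{lemma}\label{lem:presK}
We have $G=K\rtimes\gpres{t}$, where $t$ has infinite order and $u_i^t=u_{i+1}$. The group $K$ has a presentation with generators $u_i$ $(i\in\Z)$ and relations
\begin{align}
[u_i,u_{i+1}]&=1&&(i\in\Z),\label{eq:comm}\\
u_{i-2}u_i^6u_{i+2}&=w_i&&(i\in\Z).\label{eq:rec}
\end{align}
The relations~(\ref{eq:rec}) alone define a free group with basis $u_0,u_1,u_2,u_3$. In particular, these four elements generate $K$.
\end{lemma}

\begin{proof}
Both relators of $G$ have exponent sum zero in $t$. So $K$ is the kernel of the epimorphism $G\to\Z$ given by $t\mapsto1$, $u\mapsto0$, and the Reidemeister--Schreier process gives the stated presentation. In the $i$th relation of~(\ref{eq:rec}), each of $u_{i-2}$ and $u_{i+2}$ occurs exactly once. We may therefore use the relations with $i=2,3,\ldots$ to eliminate $u_4,u_5,\ldots$, and those with $i=1,0,\ldots$ to eliminate $u_{-1},u_{-2},\ldots$.
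\end{proof}

Let $V=K/K'$, written additively. Let $v_i$ be the image of $u_i$ in $V$, and let $\tau$ be the automorphism of $V$ induced by conjugation by $t$.

\begin{lemma}\label{lem:V}
The group $V$ is free abelian with basis $v_0,v_1,v_2,v_3$, and $(\tau-1)^4=0$. Hence $G/K'$ is nilpotent.
\end{lemma}

\begin{proof}
Let $F$ be the free group with basis $u_0,u_1,u_2,u_3$. By Lemma~\ref{lem:presK}, $K$ is the quotient of $F$ by the relators~(\ref{eq:comm}). These lie in $F'$, so $V=F/F'$. Since $w$ contains each letter four times, (\ref{eq:rec}) gives
\begin{equation}\label{eq:lin}
v_{i-2}-4v_{i-1}+6v_i-4v_{i+1}+v_{i+2}=0\qquad(i\in\Z).
\end{equation}
This says that $(\tau-1)^4=0$, so $G/K'=V\rtimes\gpres{t}$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem:gamma2}
The group $K'/\gamma_3(K)$ is isomorphic to $\Z\oplus\Z_4$. It is generated by the images $\alpha$ of $[u_0,u_2]$ and $\beta$ of $[u_1,u_3]$, subject to the single relation $4\alpha=4\beta$, and the image of $[u_0,u_3]$ is $4\alpha$.
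\end{lemma}

\begin{proof}
With $F$ as above, the commutator map identifies $F'/\gamma_3(F)$ with $\Lambda^2V$. Therefore $K'/\gamma_3(K)\cong\Lambda^2V/L$, where $L$ is generated by the elements $v_i\wedge v_{i+1}$ $(i\in\Z)$. Let $L_0\leq L$ be generated by the five of these with $-1\leq i\leq3$, and put
\[\alpha=v_0\wedge v_2,\qquad\beta=v_1\wedge v_3,\qquad\delta=v_0\wedge v_3.\]
These three elements, together with $v_0\wedge v_1$, $v_1\wedge v_2$ and $v_2\wedge v_3$, form a basis of $\Lambda^2V$. By~(\ref{eq:lin}),
\[v_{-1}=4v_0-6v_1+4v_2-v_3,\qquad v_4=-v_0+4v_1-6v_2+4v_3.\]
So, modulo $v_0\wedge v_1$, $v_1\wedge v_2$ and $v_2\wedge v_3$, we have
\[v_{-1}\wedge v_0\equiv\delta-4\alpha,\qquad v_3\wedge v_4\equiv\delta-4\beta,\qquad v_1\wedge v_4\equiv4\beta,\qquad v_2\wedge v_4\equiv\alpha.\]
The first two congruences show that $\Lambda^2V/L_0$ is the abelian group on $\alpha,\beta,\delta$ with relations $\delta=4\alpha=4\beta$.

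It remains to show that $L=L_0$. Since $v_5=-v_1+4v_2-6v_3+4v_4$, we have
\[v_4\wedge v_5=v_1\wedge v_4-4\,v_2\wedge v_4+6\,v_3\wedge v_4\equiv4\beta-4\alpha\equiv0\pmod{L_0}.\]
Thus $\tau$ maps $L_0$ into itself. As $\tau$ is unipotent on $\Lambda^2V$, its inverse is an integer polynomial in $\tau$ and so also preserves $L_0$. Hence $L_0$ contains every $v_i\wedge v_{i+1}$.
\end{proof}

\section{Central elements of $K(w)$}\label{sec:central}

Put $Q_i=\gpres{u_{i-1},u_{i+1}}$. Then $w_i\in Q_i$, and $u_i$ centralizes $Q_i$ by~(\ref{eq:comm}). The argument of this section rests on the following conjugacy relations, which come from solving~(\ref{eq:rec}) for each of its two extreme letters.

\begin{lemma}\label{lem:conj}
The following relations hold in $K$:
\[u_3^{u_0^{-1}}=u_3^{w_2^{-1}},\qquad u_1^{u_4}=u_1^{w_2},\qquad u_0^{u_3}=u_0^{w_1}.\]
\end{lemma}

\begin{proof}
The relation $u_0u_2^6u_4=w_2$ gives $u_0^{-1}=u_2^6u_4w_2^{-1}$. Since $u_3$ commutes with $u_2$ and $u_4$, the first relation follows. The same relation gives $u_4=u_2^{-6}u_0^{-1}w_2$. Since $u_1$ commutes with $u_2$ and $u_0$, the second follows. The third is obtained from the second by conjugating by $t^{-1}$.
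\end{proof}

\begin{lemma}\label{lem:cent}
For every $k\geq0$, the element $u_2^{u_0^k}$ centralizes $Q_2$ and the element $u_1^{u_3^{-k}}$ centralizes $Q_1$.
\end{lemma}

\begin{proof}
Conjugation by $u_0^{-1}$ fixes $u_1$ and, by Lemma~\ref{lem:conj}, sends $u_3$ into $Q_2$. Hence $Q_2^{u_0^{-k}}\leq Q_2$ for all $k\geq0$. Thus $u_2$ centralizes $Q_2^{u_0^{-k}}$, which is to say that $u_2^{u_0^k}$ centralizes $Q_2$.

Similarly, conjugation by $u_3$ fixes $u_2$ and sends $u_0$ into $Q_1$. Hence $Q_1^{u_3^k}\leq Q_1$ for all $k\geq0$. Thus $u_1$ centralizes $Q_1^{u_3^k}$, and so $u_1^{u_3^{-k}}$ centralizes $Q_1$.
\end{proof}

Lemma~\ref{lem:cent} gives no information for $k<0$. The conditions on the shape of an admissible word ensure that only $k\geq0$ is needed in the next proof.

\begin{theorem}\label{thm:central}
For every $i\in\Z$, the element $z_i=[u_{i+3},u_i^{-1}]$ is central in $K$.
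\end{theorem}

\begin{proof}
Conjugation by $t$ is an automorphism of $K$ taking $z_i$ to $z_{i+1}$, so it suffices to consider $z=z_0=u_3^{-1}u_0u_3u_0^{-1}$. Lemma~\ref{lem:conj} gives two expressions for this element:
\begin{align}
z&=u_0^{u_3}\,u_0^{-1}=w_1^{-1}u_0w_1u_0^{-1},\label{eq:zeven}\\
z&=u_3^{-1}\,u_3^{u_0^{-1}}=u_3^{-1}w_2u_3w_2^{-1}.\label{eq:zodd}
\end{align}

Since $w$ is positive, ends with $x$ and contains $x$ four times, there are integers $n_j\geq0$ such that
\[w=y^{n_1}x\,y^{n_2}x\,y^{n_3}x\,y^{n_4}x=x^4\,(y^{n_1})^{x^4}(y^{n_2})^{x^3}(y^{n_3})^{x^2}(y^{n_4})^{x}.\]
Hence $w_1=w(u_0,u_2)=u_0^4a$, where $a$ is a product of elements $u_2^{u_0^k}$ with $k\geq1$. By~(\ref{eq:zeven}),
\[z=a^{-1}a^{u_0^{-1}},\]
which lies in the subgroup generated by the $u_2^{u_0^k}$ with $k\geq0$. By Lemma~\ref{lem:cent}, $z$ commutes with $u_1$ and $u_3$.

Since $w$ is positive, begins with $y$ and contains $y$ four times, there are integers $m_j\geq0$ such that
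\[w=yx^{m_1}\,yx^{m_2}\,yx^{m_3}\,yx^{m_4}=(x^{m_1})^{y^{-1}}(x^{m_2})^{y^{-2}}(x^{m_3})^{y^{-3}}(x^{m_4})^{y^{-4}}\,y^4.\]
Hence $w_2=w(u_1,u_3)=bu_3^4$, where $b$ is a product of elements $u_1^{u_3^{-k}}$ with $k\geq1$. By~(\ref{eq:zodd}),
\[z=b^{u_3}b^{-1},\]
which lies in the subgroup generated by the $u_1^{u_3^{-k}}$ with $k\geq0$. By Lemma~\ref{lem:cent}, $z$ commutes with $u_0$ and $u_2$.

The elements $u_0,u_1,u_2,u_3$ generate $K$, so $z$ is central.
\end{proof}

Let $C$ be the central subgroup of $K$ generated by the $z_i$ $(i\in\Z)$. It is invariant under conjugation by $t$.

\begin{lemma}\label{lem:wcentral}
For every $i\in\Z$, the image of $w_i$ is central in $K/C$. In particular, $w_i\in\zeta_2(K)$.
\end{lemma}

\begin{proof}
It suffices to consider $w_2$. We work in $K/C$, where $u_i$ commutes with $u_{i\pm1}$ and $u_{i\pm3}$. Each of $u_0$ and $u_2$ commutes with $u_1$ and $u_3$, and hence with $w_2$. By Lemma~\ref{lem:conj}, we have $u_1^{w_2}=u_1^{u_4}=u_1$ and $u_3^{w_2^{-1}}=u_3^{u_0^{-1}}=u_3$. So $w_2$ commutes with the generators $u_0,u_1,u_2,u_3$.
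\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N$ be generated by $C$ and the $w_i$ $(i\in\Z)$. By Lemma~\ref{lem:wcentral}, $N/C$ is central in $K/C$. So $N$ is normal in $K$ and $N\leq\zeta_2(K)$. By Lemma~\ref{lem:presK}, the group $K/N$ has generators $u_i$ $(i\in\Z)$ and defining relations
\begin{gather}
u_{i-2}u_i^6u_{i+2}=1,\qquad w(u_{i-1},u_{i+1})=1,\label{eq:twoP}\\
[u_i,u_{i+1}]=1,\qquad[u_i,u_{i+3}]=1,\label{eq:cross}
\end{gather}
for $i\in\Z$. Each relation in~(\ref{eq:twoP}) involves subscripts of one parity only. These relations form two copies of the presentation~(\ref{eq:P}), one with $x_j=u_{2j}$ and one with $x_j=u_{2j+1}$. They therefore define the free product $P*P$, whose factors are generated by $\{u_0,u_2\}$ and $\{u_1,u_3\}$. Each relation in~(\ref{eq:cross}) says that an element of one factor commutes with an element of the other. Among them are the four relations saying that $u_0$ and $u_2$ commute with $u_1$ and $u_3$. Hence $K/N\cong P\times P$.
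\end{proof}

\section{Nilpotent groups $G(w)$}\label{sec:nilpotent}

We shall use the following theorem of P.~Hall~\cite{Hall} (see also~\cite[5.2.10]{Robinson}).

\begin{theorem}[Hall]\label{thm:Hall}
If $M$ is a nilpotent normal subgroup of a group $H$ and $H/M'$ is nilpotent, then $H$ is nilpotent.
\end{theorem}

\begin{lemma}\label{lem:Pab}
The abelianization of $P$ is a finite $2$-group. Consequently, if $P$ is nilpotent then it is a finite $2$-group.
\end{lemma}

\begin{proof}
In $P/P'$, written additively, the relations~(\ref{eq:P}) become $x_{j-1}+6x_j+x_{j+1}=0$ and $4x_j+4x_{j+1}=0$. Multiplying the first by four and using the second twice gives $-4x_j+24x_j-4x_j=0$. So $P/P'$ is a two-generator abelian group of exponent dividing $16$. Each lower central factor of $P$ is a quotient of a tensor power of $P/P'$, and the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
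By Theorem~\ref{thm:B}, $P$ is a quotient of $K$. So if $G$ is nilpotent then $P$ is nilpotent.

Suppose conversely that $P$ is nilpotent. By Lemma~\ref{lem:Pab} and Theorem~\ref{thm:B}, the quotient $K/\zeta_2(K)$ is a finite $2$-group, so $K$ is nilpotent. By Lemma~\ref{lem:V} the group $G/K'$ is nilpotent. Theorem~\ref{thm:Hall} now shows that $G$ is nilpotent.

Next we show that $\gamma_3(K)$ is a finite $2$-group. For $r\geq3$, the left-normed commutator $[g_1,\ldots,g_r]$ induces an epimorphism $V^{\otimes r}\to\gamma_r(K)/\gamma_{r+1}(K)$. This commutator is trivial whenever some $g_j$ lies in $\zeta_2(K)$. For $j\leq2$ this is because $[g_1,g_2]$ is then central, and for $j\geq3$ it is because $\zeta_2(K)$ centralizes $K'$. So the epimorphism factors through the $r$th tensor power of the finite $2$-group $K/K'\zeta_2(K)$. As $K$ is nilpotent, $\gamma_3(K)$ is a finite $2$-group.

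Let $T$ be the preimage in $K'$ of the torsion subgroup of $K'/\gamma_3(K)$. By Lemma~\ref{lem:gamma2}, $T$ is a finite normal subgroup of $G$ of order $4|\gamma_3(K)|$, and $K'/T\cong\Z$. Since also $K/K'\cong\Z^4$ and $G/K\cong\Z$, the group $G/T$ is torsion-free of Hirsch length six. Thus $T$ is the torsion subgroup of $G$, and it is a non-trivial finite $2$-group.

Finally, in $K/T$ the derived subgroup is central and infinite cyclic. By Lemma~\ref{lem:gamma2} it is generated by $c=[u_0,u_2]=[u_1,u_3]$, and $[u_0,u_3]=c^4$. Put
\[a_1=u_0,\qquad b_1=u_2,\qquad a_2=u_1,\qquad b_2=u_3u_2^{-4}.\]
These elements map to a basis of $V$. In $K/T$ they satisfy $[a_1,b_1]=[a_2,b_2]=c$, and the other four pairs among them commute. So $K/T\cong H_5$ and $G/T\cong H_5\rtimes\Z$.
\end{proof}

\section{The word $w_*$}\label{sec:example}

It remains to find an admissible word for which $P(w)$ is nilpotent. The word $w_*=yxyx^2y^2x$ is a Baumslag--Solitar relator in the basis $\{yx,y\}$ of the free group on $x$ and $y$. The group $P(w_*)$ satisfies this relation for every consecutive pair of generators, and comparing two overlapping pairs bounds the exponent of its derived subgroup.

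\begin{theorem}\label{thm:Pfinite}
The group $P(w_*)$ is a finite $2$-group.
\end{theorem}

\begin{proof}
Write $P=P(w_*)$. Fix $j\in\Z$ and put $x=x_j$, $y=x_{j+1}$ and $g=yx$, so that $P=\gpres{g,y}$. Since $g^y=xy$, we have
\[1=w_*(x,y)=(yx)(yx)(xy)(yx)=g^2\,g^y\,g,\]
and therefore $g^y=g^{-3}$. The cyclic groups $\gpres{g^{y^{-n}}}$ $(n\geq0)$ thus form an ascending chain. Their union $A$ is an abelian normal subgroup of $P$ that contains $g$, and $h^y=h^{-3}$ for every $h\in A$. As $P/A$ is cyclic, $P'\leq A$.

The subgroup $P'$ does not depend on $j$, so we have shown that $P'$ is abelian and that
\begin{equation}\label{eq:action}
h^{x_{j+1}}=h^{-3}\qquad\text{and}\qquad h^{x_{j+1}x_j}=h\qquad\text{for all }h\in P'\text{ and all }j\in\Z.
\end{equation}
Applying the first of these for both $j$ and $j-1$ gives $h^{x_{j+1}x_j}=h^9$. Comparison with the second gives $h^8=1$.

Now $P'$ is the normal closure of $[x_0,x_1]$, and by~(\ref{eq:action}) each generator of $P$ acts on $P'$ as a power map. Hence $P'$ is cyclic of order dividing $8$. By Lemma~\ref{lem:Pab}, $P/P'$ is a finite $2$-group, and so $P$ is a finite $2$-group.
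\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The word $w_*$ is admissible and $G=G(w_*)$. By Theorem~\ref{thm:Pfinite} the group $P(w_*)$ is nilpotent. By Theorem~\ref{thm:C}, $G$ is therefore nilpotent of Hirsch length six and its torsion subgroup is a non-trivial finite $2$-group. Both relators have exponent sum zero in each of $t$ and $u$, so $G/G'\cong\Z^2$.
\end{proof}

\end{document}
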